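\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\PH}{\mathrm{PH}_1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}

\newtheorem*{teo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{claim}{Claim}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\title{Partial hyperbolicity and holomorphic spheres}
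\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Gromov--Witten invariants restrict partial hyperbolicity. We consider partially hyperbolic symplectomorphisms whose strong bundles are one-dimensional and are each transverse to a foliation, a condition satisfied by all dynamically coherent ones. On a ruled surface over the torus, or on $\CP^k\times\TT^2$, every such map fibers over an Anosov automorphism of $\TT^2$. On a Fano threefold there are none, even when the tangent bundle splits as required. The main tool is a compact leaf theorem for pairs of codimension one foliations of symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{} Partial hyperbolicity is forced on symplectic diffeomorphisms by robust dynamical properties. For instance, a robustly transitive symplectomorphism is partially hyperbolic or Anosov (\cite{HT,SX}), and in dimension four the first alternative means that the stable and unstable bundles are lines. It is therefore natural to ask which manifolds, and which isotopy classes, contain such maps.

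In dimension three the corresponding question is attacked with Novikov's theorem, applied to a foliation transverse to the unstable bundle (\cite{BBI,BI,Po1}). That theorem has no analogue in higher dimensions, where codimension one foliations are flexible (\cite{Me}). The general obstructions available there come from the tangent bundle (see \cite{AB}), and even simply connected manifolds may carry partially hyperbolic diffeomorphisms (\cite{GORH}). Finding finer obstructions and classification results beyond dimension three is a problem discussed in \cite{Po2} and \cite[Section 14]{HP}.

We address this problem for symplectomorphisms with one-dimensional strong bundles. Such a map is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations. It is \emph{almost dynamically coherent} if each of $E^s$ and $E^u$ is transverse to some codimension one foliation, which need not be invariant.

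\subsubsection{} Our results are stated in full in Section \ref{s.results}. The following is a special case.

\begin{teo*}
Let $f$ be an almost dynamically coherent partially hyperbolic symplectomorphism of $M$ with one-dimensional strong bundles. If $M$ is an $S^2$-bundle over $\TT^2$, or is $\CP^k\times\TT^2$ with a product form, then $f$ is dynamically coherent, its center leaves are compact, and it induces an Anosov automorphism of $\TT^2$ on the space of center leaves. Moreover, $M$ cannot be a Fano threefold.
\end{teo*}

Nothing is assumed about the isotopy class of $f$ or about its behavior along the center. In particular:

\begin{cor*}
No Hamiltonian diffeomorphism of $S^2\times\TT^2$ is partially hyperbolic and dynamically coherent.
\end{cor*}

We are not able to remove the hypothesis of almost dynamical coherence. It is open and closed, so the theorem describes entire connected components of the space of partially hyperbolic symplectomorphisms. Whether these manifolds have other components is left open.

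\subsubsection{} Almost dynamical coherence was introduced by Potrie \cite{Po1}, who showed that it implies dynamical coherence for diffeomorphisms of $\TT^3$ isotopic to Anosov. In higher dimensions, the closest results we know either assume a partially hyperbolic path to a linear model (\cite{FPS}) or assume from the start that the center leaves are compact (\cite{Go,Bo,BB}). Here the compactness of the center leaves is the main conclusion.

The new ingredient is that, for a suitable almost complex structure, every holomorphic sphere lies in a leaf of the intersection of the two transverse foliations. This is modeled on the use of minimal surfaces in taut foliations (\cite{Su,Ha}), which can only have saddle tangencies with the leaves. Holomorphic curves have also been used for foliations whose leaves are symplectic hypersurfaces of an odd-dimensional manifold, see \cite{PV}. A difficulty specific to our setting is that the foliations are merely continuous, so that unique continuation is not available. We recover it by making them transversely Lipschitz, using a device of Deroin, Kleptsyn and Navas \cite{DKN}.

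\section{Definitions and background}\label{s.defs}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq4$, with a fixed Riemannian metric. A tilde denotes a lift to the universal cover.

\subsection{Partially hyperbolic symplectomorphisms}

\subsubsection{} We write $\PH(M,\omega)$ for the set of $C^1$-diffeomorphisms $f$ which preserve $\omega$ and a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ with $\dim E^s=\dim E^u=1$, and for which there is $N>0$ such that
\[
2\|Df^Nv^s\|<\min\{1,\|Df^Nv^c\|\},\qquad \|Df^Nv^u\|>2\max\{1,\|Df^Nv^c\|\}
\]
for all unit vectors $v^\sigma\in E^\sigma(x)$. We put $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. The strong bundles are tangent to invariant foliations $\cF^s$ and $\cF^u$ (\cite{HPS}).

\subsubsection{}\label{ss.center} The bundle $E^c$ is symplectic. Indeed, $\omega$ identifies $TM$ equivariantly with $T^*M$, so the symplectic orthogonals of $E^{cs}$, $E^s\oplus E^u$ and $E^{cu}$, in this order, form a dominated splitting with dimensions $1$, $2n-2$, $1$. Such a splitting is unique (\cite[Appendix B]{BDV}), hence $E^c=(E^s\oplus E^u)^\omega$. It follows also that $\omega$ is nondegenerate on $E^s\oplus E^u$, so an orientation of $E^u$ determines one of $E^s$.

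\subsection{Invariant and transverse foliations}

\subsubsection{} Our foliations are of class $C^0$, with $C^1$ leaves tangent to a continuous distribution. In codimension one, in a smooth chart $(p,z)$ with $\partial_z$ transverse to the leaves, the plaques are graphs $z=g(p,t)$. Here $g$ is continuous and increasing in $t$, and $\partial_pg$ is continuous. We call $t$ a \emph{transverse coordinate}.

\begin{defi}
A map $f\in\PH(M,\omega)$ is \emph{dynamically coherent} if $E^{cs}$ and $E^{cu}$ are tangent to $f$-invariant foliations. It is \emph{almost dynamically coherent} if there are codimension one foliations $\cF_1$ and $\cF_2$ transverse to $E^u$ and $E^s$ respectively.
\end{defi}

\subsubsection{}\label{ss.pullback} By domination, the tangent distributions of $f^{-j}(\cF_1)$ and $f^{j}(\cF_2)$ converge uniformly to $E^{cs}$ and $E^{cu}$ as $j\to+\infty$. If $g$ is $C^1$-close to $f$, its bundles are close to those of $f$. So, if one of the two maps is almost dynamically coherent, suitable iterates of its foliations are transverse to the strong bundles of the other. Thus almost dynamical coherence is open and closed in $\PH(M,\omega)$. This argument is from \cite[Section 4.2]{Po1}.

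\subsubsection{}\label{ss.graphs} We shall use the following elementary facts. Let $F$ be a continuous distribution. There is $\delta>0$ such that every complete $C^1$ submanifold whose tangent spaces are sufficiently close to $F$ contains, around each of its points, a graph of small slope over a disk of radius $\delta$ in exponential coordinates. For connected submanifolds of this kind, a bound on the intrinsic diameter is therefore equivalent to a bound on the volume. If $F$ is symplectic of rank $2n-2$, the volume is also uniformly comparable to $\int\omega^{n-1}$.

\subsubsection{} We need one result on codimension one foliations.

\begin{teo}[{\cite[Theorem VIII.2.2.1]{HH}}]\label{t.HH}
Let $\cG$ be a cooriented codimension one foliation without holonomy of a closed manifold, and let $\cG^\perp$ be a transverse one-dimensional foliation. In the universal cover, each leaf of $\tilde\cG$ meets each leaf of $\tilde\cG^\perp$ exactly once.
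\end{teo}

\subsection{Holomorphic spheres}

\subsubsection{} All almost complex structures below are continuous and compatible with $\omega$. A \emph{$J$-sphere} is a continuous map $u:S^2\to M$ of class $W^{1,2}$ with $du\circ i=J\circ du$ almost everywhere. A \emph{$J$-chain} is a map $w:S^2\to M$ which collapses finitely many disjoint circles onto a nodal curve of genus zero, and then sends each component of this curve to $M$ by a $J$-sphere. Its \emph{area} is $\int w^*\omega$.

We use Gromov's compactness theorem \cite{Gr} in the form proved by Ivashkovich and Shevchishin for continuous structures.

\begin{teo}[\cite{IS}]\label{t.Gromov}
Suppose that $J_k\to J$ uniformly and that $w_k$ is a $J_k$-chain of area at most $a$. After passing to a subsequence, and reparametrizing without changing the images, the maps $w_k$ converge uniformly to a $J$-chain of area at most $a$.
\end{teo}

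\begin{defi}\label{d.connected}
Let $\beta\in H_*(M;\ZZ)$. We say that $(M,\omega)$ is \emph{connected to $\beta$ by spheres} if there is $a>0$ with the following property. For every smooth $J$, every $x\in M$ and every cycle $Z$ representing $\beta$, some $J$-chain of area at most $a$ passes through $x$ and meets $Z$.
\end{defi}

By Theorem \ref{t.Gromov}, the same property then holds for every continuous $J$.

\subsubsection{}\label{ss.examples} The condition is satisfied whenever a genus zero Gromov--Witten invariant having a point and $\beta$ among its insertions is nonzero (see \cite{MS}). These invariants do not change under deformation of $\omega$. The following examples are known.
\begin{itemize}
\item[(a)] Projective spaces and all Fano threefolds have a nonzero invariant with two point insertions (for the latter, see \cite{Ti}). So they are connected to a point by spheres.
\item[(b)] If $N$ has a nonzero invariant with two point insertions, and $M=N\times\TT^2$ carries a form deformation equivalent to a product, then $M$ is connected to $[\{pt\}\times\TT^2]$ by spheres.
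\item[(c)] For every symplectic form on an $S^2$-bundle over $\TT^2$, the class of the fiber has nonzero invariant through one point (\cite{McD,LL}). So the bundle is connected by spheres to the class of a section.
\end{itemize}

\section{Statement of results and plan of the paper}\label{s.results}

\subsection{Results}

\subsubsection{} The first result is a classification.

\begin{teoA}
Assume that $\pi_1(M)\cong\ZZ^2$ and that $(M,\omega)$ is connected by spheres to some class $\beta\in H_2(M;\ZZ)$. If $f\in\PH(M,\omega)$ is almost dynamically coherent, then:
\begin{itemize}
\item[-] The automorphism $A$ induced by $f$ on $\pi_1(M)$ is hyperbolic.
\item[-] There is a continuous fiber bundle $h:M\to\TT^2$ with $h\circ f=A\circ h$. Its fibers are connected $C^1$ submanifolds and form a foliation tangent to $E^c$.
\item[-] The map $f$ is dynamically coherent.
\end{itemize}
\end{teoA}

This applies to the manifolds in (c), and to those in (b) with $N$ simply connected. Products of an Anosov automorphism with the identity of $N$ show that the situation does occur. Together with \S\ref{ss.pullback} we get:

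\begin{cor}
Let $(M,\omega)$ be as in Theorem A. The dynamically coherent maps form a union of connected components of $\PH(M,\omega)$, and none of them is homotopic to the identity.
\end{cor}

\subsubsection{} The second result is an obstruction.

\begin{teoB}
If $(M,\omega)$ is connected to a point by spheres, then no element of $\PH(M,\omega)$ is almost dynamically coherent.
\end{teoB}

This obstruction is not detected by the tangent bundle. A smooth intersection of two quadrics in $\CP^5$ is a Fano threefold with Euler characteristic zero. It has a nowhere vanishing vector field, so its tangent bundle is the sum of a trivial symplectic plane bundle and a symplectic complement, exactly as in \S\ref{ss.center}.

Our method needs both the foliations and the spheres, and it leaves the following undecided.

\begin{quest}
Is every partially hyperbolic symplectomorphism of $S^2\times\TT^2$ almost dynamically coherent? Can a Hamiltonian diffeomorphism of $\TT^4$ be partially hyperbolic?
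\end{quest}

\subsection{Plan of the paper}
Sections \ref{s.Lip} and \ref{s.pairs} involve no dynamics. In Section \ref{s.Lip} we improve the transverse regularity of a codimension one foliation by a small perturbation. In Section \ref{s.pairs} we prove the compact leaf theorem and deduce Theorem B. Theorem A is proved in Section \ref{s.dyn}, which uses only the statements of Proposition \ref{p.Lip}, Theorem \ref{t.pairs} and Lemma \ref{l.fibration} from the two previous sections.

\section{Transversely Lipschitz foliations}\label{s.Lip}

\subsection{Approximation}

\subsubsection{} A codimension one foliation is \emph{transversely Lipschitz} if, near every point, its plaques can be written as graphs $z=g(p,t)$ with
\begin{equation}\label{e.lip}
C^{-1}|t-t'|\leq |g(p,t)-g(p,t')|\leq C|t-t'|.
\end{equation}

\begin{prop}\label{p.Lip}
The tangent distribution of any codimension one foliation $\cF$ of $M$ is a uniform limit of tangent distributions of transversely Lipschitz foliations.
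\end{prop}

The first step of the proof is the argument of \cite{DKN} which makes a pseudogroup Lipschitz. The second modifies the foliation one box at a time, as in \cite{Ca}.

\begin{proof}
Fix a smooth line field transverse to $\cF$ and call its integral curves \emph{vertical}. We only use charts $(p,z)$ in which they are the lines $p=\mathrm{const}$. Choose boxes
\[
Q_i=\{(p,g_i(p,t)):p\in D,\ t\in I_i\},\qquad i=1,\dots,r,
\]
where $D$ is a closed disk and $I_i$ is a compact interval. Let $Q_i'\subset Q_i$ be the part lying over a smaller concentric disk $D'$. We arrange that the interiors of the $Q_i'$ cover $M$, and that any two boxes which meet lie in a common foliation chart. For two such boxes, matching their plaques gives a homeomorphism $\gamma_{ij}$ between subintervals of $I_i$ and $I_j$.

\begin{claim}
The intervals $I_i$ can be reparametrized so that all the $\gamma_{ij}$ are bi-Lipschitz.
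\end{claim}

\begin{claimproof}
Let $c=1/(2r^2)$. On the disjoint union of the $I_i$ consider the measure
\[
\nu=\sum_w c^{|w|}\,w_*(\mathrm{Leb}|_{\mathrm{dom}\,w}),
\]
where $w$ runs over the words in the $\gamma_{ij}$, including the empty word. It is finite, has full support and has no atoms. Moreover $(\gamma_{ij})_*\nu\leq c^{-1}\nu$, and $\gamma_{ij}^{-1}=\gamma_{ji}$. It suffices to parametrize by $\nu$-length.
\end{claimproof}

Let $t_i$ be the resulting transverse coordinate on $Q_i$. Consider a homeomorphism $\varphi$ of $M$ which moves points slightly along vertical curves. Say that $\varphi$ is \emph{good} at $x\in\operatorname{int}Q_i$ if its restrictions to the vertical segments near $x$ are uniformly bi-Lipschitz from the parameter $t_i$ to arc length. By the claim, this does not depend on $i$. If $\varphi(\cF)$ is a foliation in our sense and $\varphi$ is good everywhere, then $\varphi(\cF)$ is transversely Lipschitz.

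Start with $\varphi=\mathrm{id}$. Suppose that $\varphi$ is good on the interiors of $Q_1',\dots,Q_{j-1}'$, and write the plaques of $\varphi(Q_j)$ as $z=g(p,t)$ with $t=t_j$. Take a fine partition of $I_j$. Let $\bar g(p,t)$ agree with $g$ at the points of the partition and be affine in $t$ between them. Choose a smooth function $\chi:D\to[0,1]$, equal to $1$ on $D'$ and to $0$ near $\partial D$, and put
\[
g'=(1-\chi)g+\chi\bar g.
\]
This function is increasing in $t$ and agrees with $g$ on the boundary of $D\times I_j$. So $(p,g(p,t))\mapsto(p,g'(p,t))$ extends by the identity to a homeomorphism $\psi$ of $M$. We have
\[
\partial_pg'-\partial_pg=\chi\,(\partial_p\bar g-\partial_pg)+(\bar g-g)\,d\chi .
\]
The right side is continuous, vanishes on the boundary of $D\times I_j$, and tends uniformly to zero with the mesh of the partition. Hence $\psi\varphi(\cF)$ is a foliation whose tangent distribution is as close as we wish to that of $\varphi(\cF)$.

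The function $\bar g$ satisfies \eqref{e.lip} for some $C$, so $\psi\varphi$ is good on the interior of $Q_j'$. Near a point where $\varphi$ was good, $g'$ is a convex combination, with weights independent of $t$, of two increasing functions satisfying \eqref{e.lip}. Thus $\psi\varphi$ is still good there. After $r$ steps the proposition follows.
\end{proof}

\subsection{A chain rule}

\subsubsection{} Let $t$ be a transverse coordinate satisfying \eqref{e.lip}. Let $\alpha$ be the continuous $1$-form which vanishes on the leaves and has $\alpha(\partial_z)=1$.

\begin{lema}\label{l.chain}
If $u$ is a continuous $W^{1,2}$ map from a plane domain into the chart, then $t\circ u\in W^{1,2}_{loc}$ and
\[
d(t\circ u)=\mu\,u^*\alpha
\]
almost everywhere, for a measurable function $\mu$ with values in $[C^{-1},C]$.
\end{lema}

\begin{proof}
The function $t$ is Lipschitz, by \eqref{e.lip} and because its level sets have bounded slope. Wherever it is differentiable, $dt$ vanishes on the tangent space of the leaf. So $dt=m\alpha$ almost everywhere, with $C^{-1}\leq m\leq C$.

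Let $t_\varepsilon$ and $m_\varepsilon$ be mollifications of $t$ and $m$. Since $\alpha$ is continuous, $dt_\varepsilon=m_\varepsilon\alpha+\rho_\varepsilon$ with $\rho_\varepsilon\to0$ locally uniformly. Therefore
\[
d(t_\varepsilon\circ u)=(m_\varepsilon\circ u)\,u^*\alpha+u^*\rho_\varepsilon .
\]
Along a subsequence, $m_\varepsilon\circ u$ converges weak-$*$ to a function $\mu$ with values in $[C^{-1},C]$. As $t_\varepsilon\circ u\to t\circ u$ locally uniformly, we can pass to the limit.
\end{proof}

\section{Symplectic pairs of foliations}\label{s.pairs}

\subsection{Statement of the compact leaf theorem}

\subsubsection{} A \emph{symplectic pair} consists of two mutually transverse codimension one foliations $\cG_1,\cG_2$ of $M$ such that $\omega$ is nondegenerate on $F=T\cG_1\cap T\cG_2$. The two foliations intersect in a foliation $\cC$ tangent to $F$. Its plaques are the level sets of $(t_1,t_2)$, where $t_i$ is a transverse coordinate for $\cG_i$. Its changes of transverse coordinates have the form
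\begin{equation}\label{e.product}
(t_1,t_2)\longmapsto(\phi_1(t_1),\phi_2(t_2)).
\end{equation}

\begin{teo}\label{t.pairs}
\begin{itemize}
\item[(i)] If $(M,\omega)$ is connected to a point by spheres, it has no symplectic pair.
\item[(ii)] Suppose that $(M,\omega)$ is connected by spheres to a class $\beta\in H_2(M;\ZZ)$. Let $(\cG_1^k,\cG_2^k)$ be symplectic pairs of transversely Lipschitz foliations whose distributions $F_k$ converge uniformly to a symplectic distribution. Then, for large $k$, all the leaves of $\cC_k$ are compact, and their volumes are bounded independently of $k$.
\end{itemize}
\end{teo}

Theorem B follows from (i). Indeed, if $f$ is almost dynamically coherent, then $(f^{-j}(\cF_1),f^j(\cF_2))$ is a symplectic pair for large $j$, by \S\ref{ss.center} and \S\ref{ss.pullback}.

\subsection{Spheres lie in leaves}

\subsubsection{} Given a continuous symplectic distribution $F$, apply the polar decomposition of $\omega$ with respect to the metric separately on $F$ and on $F^\omega$. This gives a compatible almost complex structure $J_F$ which preserves $F$ and depends continuously on it.

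\begin{prop}\label{p.spheres}
Let $(\cG_1,\cG_2)$ be a symplectic pair of transversely Lipschitz foliations. Every $J_F$-sphere $u$ is a continuous map into a single leaf of $\cC$, for the topology of the leaf. Consequently the same holds for every $J_F$-chain.
\end{prop}

\begin{proof}
Work over a small disk in $S^2$. Let $t_i$ and $\alpha_i$ be a transverse coordinate and a defining form for $\cG_i$, as in Lemma \ref{l.chain}, and put $P=(t_1\circ u,t_2\circ u)$.

\begin{claim}
After possibly changing the sign of $t_2$, the map $P$ is quasiregular.
\end{claim}

\begin{claimproof}
The structure $J_F$ makes $TM/F$ a complex line bundle, and $(\alpha_1,\alpha_2)$ is a continuous isomorphism from it to $\RR^2$. Changing the signs of $t_2$ and $\alpha_2$ if necessary, we assume that this isomorphism preserves orientation. Almost everywhere, $du$ followed by the projection to $TM/F$ is complex linear. By Lemma \ref{l.chain}, $DP$ is obtained from this complex linear map by composing first with $(\alpha_1,\alpha_2)$ and then with a diagonal matrix with entries in $[C^{-1},C]$. Both range in compact sets of orientation preserving isomorphisms. Hence $P\in W^{1,2}_{loc}$ and $\|DP\|^2\leq K\det DP$ almost everywhere, for some constant $K$.
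\end{claimproof}

By Sto\"ilow's factorization theorem (\cite[Section 5.5]{AIM}), a quasiregular map of a plane domain is a homeomorphism followed by a holomorphic function. So the set of points of $S^2$ near which $P$ is constant is both open and closed. It does not depend on the charts, and we must show that it is all of $S^2$.

Suppose that it is empty. Then each point is the center of a topological coordinate $\zeta$ in which $P=P(0)+\zeta^m$ for some $m\geq1$, and $m\geq2$ at only finitely many points. In this coordinate,
\[
t_1\circ u=\mathrm{const}+\operatorname{Re}\zeta^m .
\]
By \eqref{e.product}, the level sets of the functions $t_1\circ u$ fit together into a singular foliation of $S^2$. Its singularities are saddles with $2m$ prongs, of index $1-m$. The Euler--Poincar\'e formula gives
\[
2=\chi(S^2)=\sum(1-m)\leq0,
\]
which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{t.pairs}}

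\subsubsection{} We prove (i) first. Being a symplectic pair is an open condition on the tangent distributions. So, if there is one, Proposition \ref{p.Lip} gives one made of transversely Lipschitz foliations. Any two points of $M$ lie on a common $J_F$-chain. By Proposition \ref{p.spheres}, $M$ is then a single leaf of $\cC$, which is impossible.

\subsubsection{} For (ii), write $J_k=J_{F_k}$, and let $a$ be given by Definition \ref{d.connected}. Discarding finitely many terms, we assume that \S\ref{ss.graphs} applies to the leaves of all the $\cC_k$ with the same $\delta$.

\begin{claim}
There is $D$, independent of $k$, such that the image of any $J_k$-chain of area at most $a$ has diameter at most $D$ in the intrinsic metric of its leaf.
\end{claim}

\begin{claimproof}
Otherwise there are chains $w_j$, for structures $J_{k_j}$, whose intrinsic diameters tend to infinity. A subsequence of $(J_{k_j})$ converges uniformly. By Theorem \ref{t.Gromov} we may assume that the $w_j$ converge uniformly, so they are equicontinuous. Cover $S^2$ by finitely many connected open sets whose images under every $w_j$ have diameter less than $\delta/2$. By Proposition \ref{p.spheres}, each of these images is connected in the topology of the leaf. It therefore lies in one of the graphs of \S\ref{ss.graphs}, and has intrinsic diameter at most a constant times $\delta$. This bounds the intrinsic diameter of $w_j(S^2)$, a contradiction.
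\end{claimproof}

Fix $k$ and $x\in M$, and let $L$ be the leaf of $\cC_k$ through $x$. Let $K$ be the union of the images of all $J_k$-chains of area at most $a$ which pass through $x$. This set is closed in $M$, by Theorem \ref{t.Gromov}. By the claim it lies in the closed intrinsic ball of radius $D$ about $x$ in $L$. That ball is compact, so $K$ is a compact subset of $L$, on which $L$ and $M$ induce the same topology.

Suppose that $K\neq L$. A proper compact subset of a connected manifold of dimension $2n-2$ has no \v Cech cohomology in that degree. By Alexander--Lefschetz duality in $M$,
\[
H_2(M,M\setminus K;\ZZ)\cong\check H^{2n-2}(K;\ZZ)=0 .
\]
Thus $\beta$ is represented by a cycle disjoint from $K$. This contradicts Definition \ref{d.connected}.

Hence $L=K$ is compact and has intrinsic diameter at most $2D$. The bound on the volume follows from \S\ref{ss.graphs}. \qed

\subsection{The space of leaves}

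\begin{lema}\label{l.fibration}
Let $(\cG_1,\cG_2)$ be a symplectic pair of cooriented foliations such that all leaves of $\cC$ are compact. Then these leaves are the fibers of a continuous fiber bundle $\pi:M\to\TT^2$, and each $\cG_i$ is the pullback by $\pi$ of a foliation of $\TT^2$.
\end{lema}

\begin{proof}
The holonomy of $\cC$ along a loop has the form \eqref{e.product}, where $\phi_1,\phi_2$ are increasing and fix $0$. Suppose that $\phi_1(t)\neq t$ for some small $t$. Iterating the holonomy or its inverse on the point $(t,0)$, we find infinitely many points of a single leaf in a compact transversal. This is impossible for a compact leaf. The same applies to $\phi_2$, so $\cC$ has no holonomy.

By Reeb's stability theorem, the space of leaves is a closed surface and the quotient map is a fiber bundle. The $\cG_i$ descend to two transverse cooriented foliations of this surface, which is therefore a torus.
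\end{proof}

\section{Symplectomorphisms of manifolds with fundamental group $\ZZ^2$}\label{s.dyn}

\subsection{Setting and strategy}

\subsubsection{} We now prove Theorem A. Theorem \ref{t.pairs} provides compact leaves which are almost tangent to $E^c$, but not invariant. We first use them to reduce the geometry of the strong foliations to plane topology. We then show that their limits are the fibers of the semiconjugacy to $A$.

\subsubsection{}\label{ss.setup} By \S\ref{ss.pullback} and Proposition \ref{p.Lip}, there are transversely Lipschitz foliations $\cG_1^k$ and $\cG_2^k$ whose tangent distributions converge uniformly to $E^{cs}$ and $E^{cu}$. We consider only large $k$. Then they form symplectic pairs, and the leaves of $\cC_k$ are compact with uniformly bounded volume.

Let $M'\to M$ be a connected cover of degree at most two on which $E^u$, and hence $E^s$, is oriented. The lifted pairs are cooriented, so Lemma \ref{l.fibration} gives fibrations $\pi_k:M'\to\TT^2$ with connected fibers. The map induced by $\pi_k$ on fundamental groups is a surjection $\ZZ^2\to\ZZ^2$, hence an isomorphism. It follows that:
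\begin{itemize}
\item[-] The leaves of $\tilde\cC_k$ in $\tilde M$ are compact, with volume bounded independently of $k$.
\item[-] The foliation $\tilde\cG_1^k$ is the pullback of a foliation of the plane by a fibration $\tilde\pi_k:\tilde M\to\RR^2$ with connected fibers. The same holds for $\tilde\cG_2^k$.
\end{itemize}

Fix a continuous map $\Pi:\tilde M\to\RR^2$ which is equivariant for the identification $\pi_1(M)=\ZZ^2$. It is a quasi-isometry, and $\Pi\circ\tilde f-A\circ\Pi$ is bounded. Up to a linear change of coordinates in the target, each $\tilde\pi_k$ is at bounded distance from $\Pi$.

\subsection{The strong foliations}

\subsubsection{} In this subsection we fix $k$ and write $\cG$ for the lift of $\cG^k_1$ to $M'$. Let $\cA$ be the foliation of $\TT^2$ from which it is pulled back. An arc of $\tilde\cF^u$ projects to a curve topologically transverse to $\tilde\cA$. A transversal to a foliation of the plane cannot meet a leaf twice. Thus:
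\begin{equation}\label{e.once}
\text{a leaf of $\tilde\cF^u$ meets each leaf of $\tilde\cG$ at most once.}
\end{equation}
We can now apply the comparison of length and volume from \cite{BBI}.

\begin{lema}\label{l.length}
There is $C$ such that $\length(I)\leq C(1+\diam I)^2$ for every arc $I$ of $\tilde\cF^u$. The matrix $A$ is hyperbolic.
\end{lema}

\begin{proof}
If two points of an unstable leaf are close in $\tilde M$, the local unstable leaf of one meets the plaque of $\tilde\cG$ through the other. By \eqref{e.once}, the two points lie in the same local unstable leaf. So $I$ has bounded length inside each ball of a small fixed radius. Since $\tilde M$ is quasi-isometric to $\RR^2$, at most a constant times $(1+\diam I)^2$ such balls are needed to cover $I$.

If $A\in GL(2,\ZZ)$ is not hyperbolic, then $\|A^j\|$ grows at most linearly. Hence $\diam\tilde f^j(I)$ grows at most quadratically. By the first part, $\length\tilde f^j(I)$ grows at most polynomially, contradicting the expansion of $E^u$.
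\end{proof}

\subsubsection{} The next lemma says that distinct points of a strong leaf eventually separate in $\tilde M$. Its second case adapts an argument from \cite[Section 7.2]{Po1}.

\begin{lema}\label{l.separate}
If $x,y$ lie on the same leaf of $\tilde\cF^u$ and $d(\tilde f^j(x),\tilde f^j(y))$ is bounded for $j\geq0$, then $x=y$. The same holds for $\tilde\cF^s$ with $j\leq0$.
\end{lema}

\begin{proof}
By symmetry we treat only $\tilde\cF^u$. Suppose that $x\neq y$, and let $I_j$ be the unstable arc joining $\tilde f^j(x)$ to $\tilde f^j(y)$. Its length tends to infinity. By Lemma \ref{l.length}, so does its diameter.

\medskip
\noindent{\bf Case 1:} $\cA$ has no closed leaf. Its leaves are then lines, so $\cA$ and $\cG$ have no holonomy. By Theorem \ref{t.HH}, for all $p,q\in\tilde M$ there is a unique unstable arc from $p$ to the leaf $\tilde\cG(q)$. By transversality its length is a continuous function of $(p,q)$. This function is invariant under the deck group of $M'$, so it is bounded on pairs at bounded distance. For the endpoints of $I_j$ it equals $\length(I_j)$, a contradiction.

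\medskip
\noindent{\bf Case 2:} $\cA$ has a closed leaf. This leaf is essential, and represents a vector $v\in\ZZ^2\setminus\{0\}$. Its lifts separate the plane, lie at bounded distance from lines parallel to $v$, and occur with bounded gaps. By \eqref{e.once}, the projection of $I_j$ cannot cross one of these lifts and come back. The endpoints of $I_j$ are at bounded distance, so $\Pi(I_j)$ lies in a strip parallel to $v$ whose width is bounded independently of $j$.

This applies also to $I_{j+1}=\tilde f(I_j)$. Therefore $\Pi(I_j)$ lies in a strip of bounded width parallel to $A^{-1}v$ as well. A hyperbolic matrix of $GL(2,\ZZ)$ has no rational eigenvector, so the two strips are not parallel. Then $\diam I_j$ is bounded, again a contradiction.
\end{proof}

\subsection{The fibers of the semiconjugacy}

\subsubsection{} Since $A$ is hyperbolic, Franks' construction \cite{Fr} gives a continuous $\ZZ^2$-equivariant map $H:\tilde M\to\RR^2$ with
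\[
H\circ\tilde f=A\circ H .
\]
It is at bounded distance from $\Pi$, hence a quasi-isometry. Consequently $H(x)=H(y)$ if and only if $d(\tilde f^j(x),\tilde f^j(y))$ is bounded for $j\in\ZZ$.

\begin{lema}\label{l.plaque}
Through each $x\in\tilde M$ there is a $C^1$ disk $P(x)$ tangent to $E^c$ on which $H$ is constant. It is a graph of small slope over a disk in $E^c(x)$ whose radius does not depend on $x$.
\end{lema}

\begin{proof}
Let $L_k$ be the leaf of $\tilde\cC_k$ through $x$. By \S\ref{ss.setup} it is compact, and $\int_{L_k}\omega^{n-1}$ is bounded independently of $k$.

Fix $j\in\ZZ$. For $k$ large, the tangent spaces of $\tilde f^j(L_k)$ are as close as we wish to $E^c$. Since $f$ preserves $\omega$, this submanifold has the same symplectic volume as $L_k$. By \S\ref{ss.graphs},
\[
\diam\tilde f^j(L_k)\leq D'\qquad\text{for all $k\geq k(j)$,}
\]
where $D'$ does not depend on $j$.

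Near $x$, the $L_k$ contain graphs of uniform size whose tangent spaces approach $E^c$ uniformly. A subsequence of these graphs converges in the $C^1$ topology to a disk $P(x)$ tangent to $E^c$. Letting $k\to\infty$ with $j$ fixed, we get $d(\tilde f^j(x),\tilde f^j(y))\leq D'$ for all $y\in P(x)$ and all $j\in\ZZ$. Hence $H(y)=H(x)$.
\end{proof}

\begin{lema}\label{l.fiber}
There is $\delta_1>0$ such that, if $d(x,y)<\delta_1$ and $H(y)=H(x)$, then $y\in P(x)$.
\end{lema}

\begin{proof}
Start at a point of $P(x)$, move along a local stable leaf, and then along a local unstable leaf. This defines a continuous map from $P(x)\times[-\eta,\eta]^2$ to $\tilde M$. At a small uniform scale it is $C^0$-close to a linear isomorphism, because the three bundles are continuous and transverse. By a degree argument its image contains a ball of uniform radius $\delta_1$ about $x$.

So there are $z\in P(x)$ and $w\in\tilde\cF^s(z)\cap\tilde\cF^u(y)$. We have $H(z)=H(y)$, so the orbits of $z$ and $y$ stay at bounded distance. The forward orbit of $w$ is asymptotic to that of $z$, and Lemma \ref{l.separate} gives $w=y$. Then $z$ and $y$ lie on the same stable leaf, and the other half of that lemma gives $z=y$.
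\end{proof}

\subsection{Proof of Theorem A}

\subsubsection{} The first assertion is Lemma \ref{l.length}. For the second, Lemmas \ref{l.plaque} and \ref{l.fiber} show that each fiber of $H$ is a closed $C^1$ submanifold tangent to $E^c$.

Take small smooth coordinates $(p,q)\in\RR^{2n-2}\times\RR^2$ about a point, with $E^c$ almost horizontal. The map $(p,q)\mapsto(p,H(p,q))$ is injective. Indeed, two points with the same image lie on one of the disks $P(\cdot)$, by Lemma \ref{l.fiber}, and this disk is a graph over the coordinate $p$. By invariance of domain, the map is a homeomorphism onto an open set.

Let $h:M\to\TT^2$ be the map induced by $H$, so that $h\circ f=A\circ h$. The charts just constructed show that the components of the fibers of $h$ form a foliation tangent to $E^c$. Its leaves are compact, and it has no holonomy because $h$ is a transverse coordinate. By Reeb's stability theorem and the compactness of $M$, the map $h$ is a fiber bundle. It induces an isomorphism of fundamental groups, so its fibers are connected.

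\subsubsection{} We have obtained an $f$-invariant center foliation whose leaves are compact and have uniformly bounded volume. By a theorem of Bohnet and Bonatti \cite{BB}, every $C^1$ partially hyperbolic diffeomorphism with such a center foliation is dynamically coherent. This gives the last assertion. \qed

\end{document}
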